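\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand\QQ{\mathbb{Q}}
\newcommand\frh{\mathfrak{h}}
\newcommand\frz{\mathfrak{z}}
\newcommand\mf{\mathcal{F}}
\newcommand\mh{\mathcal{H}}
\newcommand\ml{\mathcal{L}}
\newcommand\mc{\mathcal{C}}
\newcommand\mx{\mathcal{X}}
\newcommand\Lss{L^{\operatorname{ss}}}
\newcommand\SL{\operatorname{SL}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\Tens{\operatorname{Tens}}
\newcommand\res{\operatorname{res}}
\newcommand\codim{\operatorname{codim}}
\newcommand{\leto}[1]{\stackrel{#1}{\to}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\begin{document}
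\title[Extremal rays via orders of vanishing]{Extremal rays of eigencones via orders of vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The eigencone of a semisimple group $G$ generalizes the cone of spectra of Hermitian matrices with sum zero. Belkale and Kiers showed that each of its regular faces is the product of a simplicial cone, spanned by explicit divisor classes, and a cone induced from a Levi subgroup.

We give a short proof of their description, formulas included, for all $G$ and all regular faces. An invariant of the Levi subgroup extends to a rational invariant of $G$, whose orders along the boundary are given by one identity in $\SL(2)$. The structure of the face follows from these orders by linear algebra. The proof uses neither ramification theory nor the generalized Fulton conjecture.
\end{abstract}
\maketitle

\section{Introduction}

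Which spectra can $s$ Hermitian matrices have if their sum is zero? The answer is a polyhedral cone, and there is such an ``eigencone'' for every semisimple group $G$. Its inequalities and regular faces are governed by the Schubert calculus of the varieties $G/P$; see \cite{BK,R1} and the survey \cite{Kumar}. Its extremal rays were described inductively by Belkale \cite{Bel} for $\SL(n)$, and by Belkale and Kiers \cite{BKi} in general. This paper gives a simpler proof of the latter description, which consists of Theorems \ref{basic}, \ref{classes}, \ref{product} and \ref{induction} below. These are Theorems 1.6, 1.7, 1.11 and 1.13 in the arXiv version of \cite{BKi}.

The proof in \cite{BKi} rests on two results of Belkale, Kumar and Ressayre \cite{BKR}. One is their generalization of Fulton's conjecture. The other, \cite[Proposition 8.1]{BKR}, places the non-simple boundary divisors of a universal Schubert intersection in its ramification locus. Induction is then built by comparing Picard groups of several stacks, after passing to partial flag varieties. The extension to branching cones by Kiers \cite{Kiers} also goes through these two results, which it first generalizes. See \cite{BKm} for the multiplicative problem.

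We use neither result, and no stacks. We extend an invariant of the Levi subgroup to a \emph{rational} invariant of $G$, whose weight need not be dominant, and compute its exact order along each boundary divisor (Proposition \ref{order}). This one formula gives the rigidity of the basic divisors, the product decomposition and the induction map. It also excludes the non-simple divisors (Proposition \ref{simple}), because a dominant weight that vanishes on a positive coroot vanishes on every simple coroot occurring in it. To our knowledge this last argument is new.

The closest antecedent of the method is Ressayre's proof \cite{R2} of the reduction rule for multiplicities. He extends invariants in the same way, and uses the same curve as we do to show that there are no poles when the weight is dominant. The exact order is a form of Chevalley's formula \cite{Ch}. From \cite{BKi} we keep the universal intersection, the test curves of Section \ref{count}, and the appeal to Zariski's main theorem in Lemma \ref{dual}.

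\subsection{Notation}
Let $G$ be a connected semisimple complex group. The cones below depend only on its Lie algebra, so we take $G$ simply connected. Fix a maximal torus and a Borel subgroup $T\subset B$, and let $\frh$ be the Lie algebra of $T$. Write $R^+\supseteq\Delta$ for the positive and the simple roots, and $W$ for the Weyl group. A representative of $w\in W$ in $G$ is written $\dot w$. Characters of $T$ are also regarded as characters of $B$.

Let $P=LU\supseteq B$ be any standard parabolic subgroup, with unipotent radical $U$, Levi subgroup $L\supseteq T$, and projection $p\mapsto\bar p$ onto $L$. Put $B_L=B\cap L$ and $\Lss=[L,L]$. Then $\frh=\frh_{\Lss}\oplus\frz$, where $\frz$ is the Lie algebra of the center of $L$. The set $W^P$ of shortest representatives of $W/W_P$ consists of the $w$ with $wB_Lw^{-1}\subseteq B$. For $w\in W^P$, the Schubert cell $C_w=BwP/P$ has dimension $\ell(w)$ and closure $X_w$.

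\subsection{Eigencones and tensor cones}
Fix $s\geq3$ and put $X=(G/B)^s$. The line bundles on $X$ are the $\ml_\lambda$, where $\lambda=(\lambda_1,\dots,\lambda_s)$ is a tuple of characters of $T$. We view sections of $\ml_\lambda$ as functions on $G^s$ satisfying
\[
F(g_1b_1,\dots,g_sb_s)=F(g_1,\dots,g_s)\prod_i\lambda_i(b_i),
\]
and similarly for $L$. Set
\[
A_\lambda=H^0(X,\ml_\lambda)^G,\qquad A^L_\mu=H^0((L/B_L)^s,\ml_\mu)^L .
\]
By the Borel--Weil theorem, $A_\lambda=(V_{\lambda_1}^*\otimes\dots\otimes V_{\lambda_s}^*)^G$ if $\lambda$ is dominant (that is, every $\lambda_i$ is), and $A_\lambda=0$ otherwise. The same holds for $L$. The convex cone $\Tens_G\subseteq(\frh_\QQ^*)^s$ consists of the $\lambda$ with $A_{N\lambda}\neq0$ for some $N>0$. The cone $\Tens_L\subseteq(\frh_\QQ^*)^s$ is defined likewise.

Let $K\subset G$ be a maximal compact subgroup. Its adjoint orbits are indexed by the positive Weyl chamber. The eigencone $\Gamma(s,K)$ is the set of $s$-tuples of orbits having representatives with sum zero. It is standard that the Killing form identifies its set of rational points $\Gamma_\QQ(s,K)$ with $\Tens_G$ \cite{Sj,Kumar}, and we make this identification throughout. The Killing form of $G$ makes $\frz$ orthogonal to $\frh_{\Lss}$, and restricts to a positive rational multiple of the Killing form on each simple factor of $\Lss$. So the eigencone of $\Lss$ becomes
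\begin{equation}\label{levicone}
\Gamma_\QQ(s,K(\Lss))=\{\mu\in\Tens_L\mid \mu_i|_\frz=0\text{ for all }i\}.
\end{equation}

\subsection{The regular faces}
Fix $w_1,\dots,w_s\in W^P$ with
\begin{equation}\label{hyp}
[X_{w_1}]\odot_0\dots\odot_0[X_{w_s}]=[X_e]
\end{equation}
in the deformed product of Belkale and Kumar \cite{BK}. This condition means:
\begin{enumerate}
\item[(H1)] the ordinary product $[X_{w_1}]\cdots[X_{w_s}]$ is the class $[X_e]$ of a point;
\item[(H2)] for general $l_1,\dots,l_s\in L$, the varieties $l_iw_i^{-1}C_{w_i}$ meet transversally at $eP$ (Levi-movability).
\end{enumerate}
Write $w\mu=(w_1\mu_1,\dots,w_s\mu_s)$, and similarly $w^{-1}\lambda$. The face attached to these data is
\[
\mf=\Tens_G\cap\mh,\qquad
\mh=\Bigl\{\lambda\in(\frh^*_\QQ)^s\Bigm|\sum_iw_i^{-1}\lambda_i\text{ vanishes on }\frz\Bigr\}.
\]
Every extremal ray of the eigencone lies on such a face (Lemma \ref{onface}).

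\subsection{Basic extremal rays}
For $\beta\in R^+$ and $v,v'\in W$, write $v\leto{\beta}v'$ if $v'=s_\beta v$ and $\ell(v')=\ell(v)+1$.

\begin{defi}\label{pairs}
A \emph{boundary pair} is a pair $a=(j,v)$ with $v\in W^P$ and $v\leto{\beta}w_j$ for some $\beta\in R^+$. It is \emph{simple} if $\beta\in\Delta$. Given $a$, put $u_j=v$ and $u_i=w_i$ for $i\neq j$, and define
\[
D_a=\Bigl\{(g_1B,\dots,g_sB)\in X\Bigm|\bigcap_ig_iX_{u_i}\neq\emptyset\Bigr\},
\qquad m_a(\lambda)=\lambda_j(\beta^\vee).
\]
We give $D_a$ its reduced structure. The pair $a$ is \emph{divisorial} if $D_a$ has codimension one in $X$. In that case define $\delta_a$ by $\mathcal O(D_a)=\ml_{\delta_a}$.
\end{defi}

In \cite{BKi}, $D_a$ and $\delta_a$ are written $D(j,v)$ and $[D(j,v)]$.

\begin{theorem}\label{basic}
Let $a$ be a simple boundary pair. Then
\begin{enumerate}
\item[(a)] $D_a$ is a prime divisor of $X$;
\item[(b)] $\dim H^0(X,\mathcal O(nD_a))^G=1$ for all $n\geq0$;
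\item[(c)] $\delta_a$ spans an extremal ray of $\Gamma_\QQ(s,K)$;
\item[(d)] $\delta_a\in\mf$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{classes}
Let $a$ be a simple boundary pair, $1\leq k\leq s$ and $\alpha\in\Delta$. If $s_\alpha u_k\in W^P$ and $u_k\leto{\alpha}s_\alpha u_k$, define $c_{k,\alpha}$ by the ordinary product
\[
[X_{s_\alpha u_k}]\cdot\prod_{i\neq k}[X_{u_i}]=c_{k,\alpha}[X_e].
\]
Otherwise put $c_{k,\alpha}=0$. Then $(\delta_a)_k(\alpha^\vee)=c_{k,\alpha}$.
\end{theorem}

\subsection{Other extremal rays}
Let $\mf_2=\{\lambda\in\mf\mid m_a(\lambda)=0\text{ for all simple }a\}$.

\begin{theorem}\label{product}
Addition is an isomorphism of cones
\[
\prod_{a\text{ simple}}\QQ_{\geq0}\delta_a\times\mf_2\longrightarrow\mf .
\]
\end{theorem}

\subsection{Induction}
For $\mu\in(\frh_\QQ^*)^s$ define
\[
\Ind_L^G(\mu)=w\mu-\sum_{a\text{ simple}}m_a(w\mu)\,\delta_a .
\]

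\begin{theorem}\label{induction}
$\Ind_L^G$ maps $\Gamma_\QQ(s,K(\Lss))$ onto $\mf_2$.
\end{theorem}

Thus each extremal ray of $\mf$ is either spanned by some $\delta_a$, or induced from an extremal ray of the eigencone of $\Lss$.

\subsection{Classical facts used}
Besides the Bruhat decomposition and the Borel--Weil theorem, the proofs use the following.
\begin{enumerate}
\item[(Z)] (Zariski's main theorem; see \cite[III.11.4, V.5.1]{Ha}.) A birational morphism from an irreducible projective variety to a smooth projective variety has connected fibers. It is an isomorphism over an open set whose complement has codimension at least two.
\item[(K)] (Kleiman \cite{Kl}.) Consider general translates of irreducible subvarieties of a complex flag variety $Y$. If the codimensions add up to more than $\dim Y$, the intersection is empty. If they add up to $\dim Y$, it is transverse, and lies in the translates of any prescribed dense open subsets.
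\item[(B)] Let $u\in W^P$, $\alpha\in\Delta$ and $P_\alpha=B\cup Bs_\alpha B$. The action map $P_\alpha\times_BX_u\to G/P$ is birational onto $X_{s_\alpha u}$ if $s_\alpha u\in W^P$ and $u\leto{\alpha}s_\alpha u$. Otherwise its image is $X_u$. (This is the usual rule for multiplying Bruhat cells.)
\end{enumerate}

\section{Divisor classes}

\subsection{The geometry}\label{geometry}
For $u\in(W^P)^s$ put $S_u=\prod_iPu_i^{-1}B/B\subseteq X$. Since $gP\in g_iC_{u_i}$ if and only if $g^{-1}g_i\in Pu_i^{-1}B$, we have
\[
\mc_u:=\Bigl\{(g_1B,\dots,g_sB,z)\in X\times G/P\Bigm| z\in\bigcap_ig_iC_{u_i}\Bigr\}\cong G\times_PS_u .
\]
So $\mc_u$ is smooth and irreducible, of dimension $\dim X+\dim G/P-\sum_i\codim C_{u_i}$. Its closure $\mx_u=G\times_P\overline{S_u}$ is obtained by replacing each $C_{u_i}$ by $X_{u_i}$.

Let $\pi:\mx_w\to X$ be the projection. By (H1) and (K) its general fiber is one point, so $\pi$ is birational. By (Z) it is an isomorphism over an open set $X^\circ$ that meets every prime divisor of $X$.

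The complement of $\mc_w$ in $\mx_w$ is the union of the $\mc_u$ with $u\neq w$ and $u_i\leq w_i$ for all $i$. The prime divisors of $\mx_w$ in this complement are therefore the $\mx_u$ attached to boundary pairs $a$, and $D_a=\pi(\mx_u)$. Restricting to $X^\circ$, we obtain:

\begin{lemma}\label{boundary}
The $D_a$ with $a$ divisorial are distinct $G$-stable prime divisors. Every other prime divisor of $X$ meets the open set $X^\circ\cap\pi(\mc_w)$.\qed
\end{lemma}

\subsection{Proof of Theorem \ref{classes} and of part (a) of Theorem \ref{basic}}\label{count}
Let $a=(j,v)$ be simple, with root $\beta$ and tuple $u$. For $1\le k\le s$, $\alpha\in\Delta$ and general $(g_i)\in G^s$, consider the curve
\[
\Lambda=\{(g_1B,\dots,g_kpB,\dots,g_sB)\mid p\in P_\alpha\}\cong\mathbb P^1 .
\]
It is a general $G^s$-translate of a fixed curve, and $\ml_\lambda$ has degree $\lambda_k(\alpha^\vee)$ on it. The points of $\mx_u$ over $\Lambda$ correspond to the points $[p,z]\in P_\alpha\times_BX_{u_k}$ with $g_kpz\in\bigcap_{i\neq k}g_iX_{u_i}$. As $\sum_i\codim X_{u_i}=\dim G/P+1$, facts (B) and (K) show that there are exactly $c_{k,\alpha}$ such points.

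Now $c_{j,\beta}=1$ by (H1). So the general curve of type $(j,\beta)$ meets $D_a$, which by (K) cannot have codimension two or more. Since $\mx_u$ is irreducible of dimension $\dim X-1$, its image $D_a$ is a prime divisor. Let $d$ be the degree of $\mx_u\to D_a$. By (K), $\Lambda$ meets $D_a$ transversally, in points having $d$ preimages each. Hence $c_{k,\alpha}=d\cdot(\delta_a)_k(\alpha^\vee)$ for all $k$ and $\alpha$, and $c_{j,\beta}=1$ forces $d=1$.\qed

\section{Building blocks for induction}

\subsection{Restriction and extension of invariants}
Let $\lambda=w\mu$ be integral. Since $w_iB_Lw_i^{-1}\subseteq B$, there is a restriction map
\[
\res:A_\lambda\to A^L_\mu,\qquad(\res F)(l_1,\dots,l_s)=F(l_1\dot w_1^{-1},\dots,l_s\dot w_s^{-1}).
\]
For $f\in A^L_\mu$ and $z$ central in $L$, we have $f(l)=f(zl)=f(l)\prod_i\mu_i(z)$. Hence
\begin{equation}\label{center}
A^L_\mu\neq0\quad\Longrightarrow\quad w\mu\in\mh .
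\end{equation}

In the other direction, for $f\in A^L_\mu$ set
\begin{equation}\label{extend}
\tilde f(p_1\dot w_1^{-1}b_1,\dots,p_s\dot w_s^{-1}b_s)=f(\bar p_1,\dots,\bar p_s)\prod_i\lambda_i(b_i),
\qquad p_i\in P,\ b_i\in B .
\end{equation}
To see that this is well defined, note that $(p_i,b_i)$ can only be changed to $(p_ih,\dot w_ih^{-1}\dot w_i^{-1}b_i)$ with $h\in P\cap w_i^{-1}Bw_i$. This group is generated by $T$ and root subgroups, and the roots are positive because $w_i\in W^P$. An element $h\in T$ multiplies the right side by $\mu_i(h)\mu_i(h)^{-1}=1$. An element of one of the root subgroups changes neither factor.

Thus \eqref{extend} defines a regular $P$-invariant section of $\ml_\lambda$ on $S_w$. Equivalently, it defines a $G$-invariant section of $\pi^*\ml_\lambda$ on $\mc_w=G\times_PS_w$. Since $\pi$ is birational, we may regard $\tilde f$ as a $G$-invariant \emph{rational section of $\ml_\lambda$ on $X$}. It is regular on $X^\circ\cap\pi(\mc_w)$.

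The next lemma is standard; compare \cite[Lemma 5]{R1}.

\begin{lemma}\label{limit}
If $\lambda\in\mh$ and $F\in A_\lambda$, then $F=\tilde f$ with $f=\res F$. In particular $\mf\subseteq w\Tens_L$.
\end{lemma}
\begin{proof}
Choose a one-parameter subgroup $\tau$ of the center of $L$ that is positive on the roots of $U$. Then $\tau(t)p\tau(t)^{-1}\to\bar p$ as $t\to0$, for all $p\in P$. By invariance and equivariance,
\[
F\bigl((\tau(t)p_i\tau(t)^{-1}\dot w_i^{-1})_i\bigr)
=F\bigl((p_i\dot w_i^{-1})_i\bigr)\prod_i(w_i^{-1}\lambda_i)(\tau(t))^{-1}.
\]
The product is $1$ because $\lambda\in\mh$. Letting $t\to0$ shows that $F$ satisfies \eqref{extend}.
\end{proof}

\subsection{Orders of vanishing}

\begin{proposition}\label{order}
Let $0\neq f\in A^L_\mu$ and $\lambda=w\mu$. For each divisorial pair $a$, the order of $\tilde f$ along $D_a$ is exactly $m_a(\lambda)$. There are no poles along other prime divisors.
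\end{proposition}
\begin{proof}
The last assertion follows from Lemma \ref{boundary}. Let $a=(j,v)$, with root $\beta$ and tuple $u$. The root $\gamma=v^{-1}\beta$ is positive since $\ell(s_\beta v)>\ell(v)$. It is not a root of $L$, since $v$ and $w_j=vs_\gamma$ are distinct elements of $W^P$. So $\gamma$ is a root of $U$.

Let $\varphi:\SL(2)\to G$ be the homomorphism attached to $\beta$. Choose $\dot v$ so that $\dot v^{-1}\varphi\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)=\dot w_j^{-1}$, and put $y(t)=\dot v^{-1}\varphi\left(\begin{smallmatrix}1&0\\t&1\end{smallmatrix}\right)$. For $t\neq0$, the identity
\[
\begin{pmatrix}1&0\\t&1\end{pmatrix}
=\begin{pmatrix}1&t^{-1}\\0&1\end{pmatrix}
\begin{pmatrix}0&-1\\1&0\end{pmatrix}
\begin{pmatrix}t&1\\0&t^{-1}\end{pmatrix}
\]
gives
\begin{equation}\label{sl2}
y(t)=n(t)\,\dot w_j^{-1}\,b(t),\qquad n(t)\in U,\quad b(t)\in B,\quad\lambda_j(b(t))=t^{m_a(\lambda)}.
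\end{equation}
Here $n(t)$ lies in the root subgroup of $\gamma$.

Take $(g,p_1,\dots,p_s)\in G\times P^s$ general. Let $x(t)\in X$ be the image of
\[
\xi(t)=(gp_1\dot w_1^{-1},\dots,gp_jy(t),\dots,gp_s\dot w_s^{-1})\in G^s .
\]
By \eqref{sl2}, the curve $(x(t),gP)$ lies in $\mc_w$ for $t\neq0$. At $t=0$ it passes through a general point of $\mc_u$, and it is not tangent to $\mc_u$ there. Indeed, the velocity of $y(t)B$ at $t=0$ is a non-zero vector of $T$-weight $-\gamma$, while all weights of the tangent space to $Pv^{-1}B/B$ at $v^{-1}B$ are roots of $P$.

So $x(0)$ is a general point of $D_a$, and in particular lies in $X^\circ$. As $\pi$ is an isomorphism over $X^\circ$, the curve $x(t)$ crosses $D_a$ transversally at $x(0)$. The order of $\tilde f$ along $D_a$ is therefore the order of $\tilde f(\xi(t))$ at $t=0$. By \eqref{extend} and \eqref{sl2},
\[
\tilde f(\xi(t))=t^{m_a(\lambda)}f(\bar p_1,\dots,\bar p_s),
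\]
and $f(\bar p_1,\dots,\bar p_s)\neq0$ because the $p_i$ are general.
\end{proof}

\section{Faces of the eigencone}

\subsection{Removing the boundary}
For divisorial $a$, let $\sigma_a$ be a section of $\ml_{\delta_a}$ with divisor $D_a$. It lies in $A_{\delta_a}$, because $D_a$ is $G$-stable and $G$ has no non-trivial characters.

\begin{lemma}\label{dual}
Let $a\neq a'$ be divisorial pairs. Then $m_{a'}(\delta_a)=0$. Moreover $m_a(\delta_a)=1$ and $\delta_a\in\mf$ for every divisorial $a$.
\end{lemma}
\begin{proof}
Write $a=(j,v)$. Take $l_1,\dots,l_s$ as in (H2) and put $x=(l_iw_i^{-1}B)_i$. The fiber $\pi^{-1}(x)=\bigcap_il_iw_i^{-1}X_{w_i}$ has $eP$ as an isolated point. It is connected by (Z), so it equals $\{eP\}$. The point $eP$ lies in $l_jw_j^{-1}C_{w_j}$, hence not in $l_jw_j^{-1}X_v$. So $x\notin D_a$, and $f=\res\sigma_a$ is non-zero.

By \eqref{center}, $\delta_a\in\mh$, so $\delta_a\in\mf$. By Lemma \ref{limit}, $\sigma_a=\tilde f$. Proposition \ref{order} now identifies $m_a(\delta_a)$ and $m_{a'}(\delta_a)$ with the orders of $\sigma_a$ along $D_a$ and $D_{a'}$. These are $1$ and $0$.
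\end{proof}

Define a linear map $\Pi$ on $(\frh_\QQ^*)^s$ by
\begin{equation}\label{decomp}
\lambda=\Pi(\lambda)+\sum_{a\text{ divisorial}}m_a(\lambda)\,\delta_a .
\end{equation}
By Lemma \ref{dual}, $\Pi$ preserves $\mh$, and $m_a\circ\Pi=0$ for all divisorial $a$. If $0\neq f\in A^L_\mu$, then Proposition \ref{order} shows that
\begin{equation}\label{induced}
\tilde f\prod_{a\text{ divisorial}}\sigma_a^{-m_a(w\mu)}
\end{equation}
has no poles on the smooth variety $X$. It is therefore a non-zero element of $A_{\Pi(w\mu)}$. Together with \eqref{center}, this gives
\begin{equation}\label{into}
\Pi(w\Tens_L)\subseteq\mf .
\end{equation}

\subsection{Divisorial pairs are simple}
The following argument takes the place of the ramification theory of \cite{BKR}.

\begin{proposition}\label{simple}
A boundary pair is divisorial if and only if it is simple.
\end{proposition}
\begin{proof}
Simple pairs are divisorial by Section \ref{count}. Conversely, let $a=(j,v)$ be divisorial, with root $\beta$. Write $\beta^\vee$ as a non-negative combination of simple coroots, and let $\alpha^\vee$ be one that occurs. Then every dominant weight vanishing on $\beta^\vee$ also vanishes on $\alpha^\vee$.

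Let $\nu$ be the highest weight of any irreducible representation of $L$. Form $\mu$ by putting $\nu$ in place $j$, the highest weight of the dual representation in one other place, and $0$ elsewhere. Then $\mu\in\Tens_L$.

Consider \eqref{decomp} for $\lambda=w\mu$. The tuples $\Pi(\lambda)$ and $\delta_{a'}$, for $a'\neq a$, are dominant by \eqref{into} and Lemma \ref{dual}. They are killed by $m_a$, so their $j$th entries vanish on $\beta^\vee$, and hence on $\alpha^\vee$. Evaluating the $j$th entry of \eqref{decomp} on $\alpha^\vee$ leaves
\[
(w_j\nu)(\alpha^\vee)=c\cdot(w_j\nu)(\beta^\vee),\qquad c=(\delta_a)_j(\alpha^\vee).
\]
The constant $c$ does not depend on $\nu$, and the weights $w_j\nu$ span $\frh^*$. So $\alpha^\vee=c\beta^\vee$, and therefore $\beta=\alpha$.
\end{proof}

It follows that $\Ind_L^G(\mu)=\Pi(w\mu)$, and that $\Pi$ is the identity on $\mf_2$. Lemma \ref{limit}, the inclusion \eqref{into} and the equations $m_a\circ\Pi=0$ now give $\mf_2\subseteq\Pi(\mf)\subseteq\Pi(w\Tens_L)\subseteq\mf_2$. That is,
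\begin{equation}\label{onto}
\mf_2=\Pi(\mf)=\Ind_L^G(\Tens_L).
\end{equation}

\subsection{Proof of parts (b), (c) and (d) of Theorem \ref{basic}}
Part (d) is contained in Lemma \ref{dual}. For (b), let $0\neq F\in A_{n\delta_a}$. By Lemma \ref{limit} and Proposition \ref{order}, $F$ vanishes to order $m_a(n\delta_a)=n$ along $D_a$. So $F/\sigma_a^n$ is a regular function on $X$, hence a constant.

Part (c) follows by the argument of \cite[Lemma 2.1]{Bel}. Suppose $\delta_a=\lambda+\lambda'$ with $\lambda,\lambda'\in\Tens_G$. Choose $N>0$ and non-zero $F\in A_{N\lambda}$, $F'\in A_{N\lambda'}$. By (b), $FF'$ has divisor $ND_a$. Since $D_a$ is prime, the divisors of $F$ and $F'$ are multiples of $D_a$. So $\lambda$ and $\lambda'$ are non-negative multiples of $\delta_a\neq0$.\qed

\subsection{Proof of Theorem \ref{product}}
Addition maps into $\mf$ by Theorem \ref{basic}(d). If $\lambda\in\mf$, then $m_a(\lambda)\geq0$ by dominance, and $\Pi(\lambda)\in\mf_2$ by \eqref{onto}. So \eqref{decomp} shows that addition is surjective. It is injective because, by Lemma \ref{dual}, the linear form $m_a$ recovers the coefficient of $\delta_a$.\qed

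\subsection{Proof of Theorem \ref{induction}}
By \eqref{onto} and \eqref{levicone}, it remains to show that the central part of $\mu\in\Tens_L$ can be discarded. Write $\mu=\mu'+\zeta$, where each $\mu'_i$ vanishes on $\frz$ and each $\zeta_i$ vanishes on $\frh_{\Lss}$. By \eqref{center}, $\sum_i\zeta_i=0$. After scaling, the $\zeta_i$ are characters of $L$, and the functions $\prod_i\zeta_i(l_i)^{\pm1}$ lie in $A^L_{\pm\zeta}$.

Thus $\pm\zeta\in\Tens_L$, and $\mu'=\mu-\zeta$ lies in $\Gamma_\QQ(s,K(\Lss))$. By \eqref{onto}, both $\Ind_L^G(\zeta)$ and its negative are dominant, so it is zero. Hence $\Ind_L^G(\mu)=\Ind_L^G(\mu')$.\qed

\section{Related results}

\subsection{Multiplicities}
The construction works on sections, without scaling weights. It therefore also recovers the reduction rule of Roth \cite{Roth} and Ressayre \cite{R2} on $\mf$, and the integral form of Theorem \ref{product} (compare \cite{Kiers}).

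\begin{corollary}
If $\lambda\in\mh$ is integral and dominant, then $A_\lambda\cong A^L_{w^{-1}\lambda}\cong A_{\Pi(\lambda)}$.
\end{corollary}
\begin{proof}
There are injective linear maps $A_\lambda\to A^L_{w^{-1}\lambda}\to A_{\Pi(\lambda)}\to A_\lambda$ of finite-dimensional spaces. They are given by $\res$, by \eqref{induced}, and by multiplication by $\prod_a\sigma_a^{m_a(\lambda)}$.
\end{proof}

\subsection{Extremal rays lie on the faces $\mf$}
For completeness we recall, with its proof, the observation \cite[Lemma 5.4]{BKi} that the four theorems reach every extremal ray. It uses the theorem of Belkale and Kumar \cite{BK} that $\Tens_G$ is cut out of the dominant cone by the inequalities $\sum_i(w_i^{-1}\lambda_i)(x_P)\leq0$. Here $P$ is maximal, $w$ satisfies \eqref{hyp}, and $x_P$ spans $\frz$ and is positive on the roots of $U$.

\begin{lemma}\label{onface}
Every extremal ray of $\Tens_G$ lies on some face $\mf$ with $P$ maximal.
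\end{lemma}
\begin{proof}
Otherwise a generator $\lambda$ satisfies all of these finitely many inequalities strictly, so $\Tens_G$ coincides with the dominant cone near $\lambda$. Then $\lambda$ is extremal in the dominant cone, and has exactly one non-zero entry. But a non-trivial irreducible representation has no non-zero invariants.
\end{proof}

\section{Examples}
Let $G=\SL(3)$ and $s=3$, with fundamental weights $\omega_1,\omega_2$. A point of $X$ is a triple of flags $q_i\in E_i$, each consisting of a point and a line in $\mathbb P^2$.

\subsection{An extension with a pole}
Take $G/P=\mathbb P^2$ and $w=(s_1,s_1,s_2s_1)$. The boundary pairs are $(1,e)$, $(2,e)$ and $(3,s_1)$, all simple. Their divisors are given by $q_1\in E_2$, by $q_2\in E_1$, and by the concurrence of the three lines. The classes are $(\omega_1,\omega_2,0)$, $(\omega_2,\omega_1,0)$ and $(\omega_2,\omega_2,\omega_2)$.

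For $\mu=(\alpha_2,0,\alpha_2)$, the tuple $w\mu=(\omega_1+\omega_2,0,2\omega_1-\omega_2)$ is not dominant. The three orders are $1,0,-1$, so $\Ind_L^G(\mu)=(2\omega_2,0,2\omega_1)$. Up to a scalar, the invariant $f\in A^L_\mu$ extends to
\[
\tilde f=\frac{\langle E_1,q_3\rangle^2\,\langle E_2,q_1\rangle}{\det(E_1,E_2,E_3)},
\]
and \eqref{induced} is $\langle E_1,q_3\rangle^2$.

\subsection{A non-simple pair}
Take $P=B$ and $w=(s_1s_2,s_1,s_1s_2s_1)$. The boundary pair $a=(1,s_1)$ has root $\alpha_1+\alpha_2$. Here $D_a=\{E_1=E_2\}$ has codimension two, in agreement with Proposition \ref{simple}.

\end{document}
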